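# The small-diffusion limit for cooperative systems: arbitrary drifts on an interval and generic gradient drifts in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Liu recently found the small-diffusion limit of the principal eigenvalue of a two-component cooperative system on an interval, assuming that the drifts have only simple, interior zeros. We prove that the limit exists, and identify it, for any number of components and arbitrary $C^1$ drifts. We also settle a continuity question raised by Liu. In every dimension, for generic inward-pointing gradient drifts, we prove that the limit exists and is given by the growth rate of total mass in the system without diffusion.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain. Let $Q$ be a continuous $m\times m$ matrix function on $\overline\Omega$ with $Q_{ik}>0$ for $i\ne k$. Denote by $g(d)$ the eigenvalue with positive eigenfunction $\varphi$ of
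$$
(L_d\varphi)_i:=d\Delta\varphi_i+b_i\cdot\nabla\varphi_i+(Q\varphi)_i=g(d)\varphi_i\ \text{ in }\Omega,\qquad \partial_\nu\varphi_i=0\ \text{ on }\partial\Omega .
$$
In the notation of [L], $Q=-M$ and $g(d)=-\lambda(d)$. By the maximum principle, $g(d)$ is bounded. We write $s(A)$ for the Perron root of a matrix with positive off-diagonal entries, and $A_S$ for a principal submatrix.

### Known results

For $m=1$, the limit as $d\to0$ is known under hyperbolicity assumptions, by Kifer [Ki], Chen–Lou [CL] and Piatnitski–Rybalko–Rybalko [PRR]. Koresski [Ko] treats degenerate zeros on the circle. Zhang [Z] shows that the limit can fail to exist for a Lipschitz drift on an interval. Systems without drift are treated by Dancer [D] and Lam–Lou [LL].

For component-dependent drifts, the best result I know is Liu's [L]. It assumes $N=1$, $m=2$, $Q\in C^1$, and

**(H)** all zeros of $b_1,b_2$ are simple, and none lies on the boundary.

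Liu leaves open the higher-dimensional problem. Liu also asks whether the limit is continuous when zeros of opposite type coalesce.

### One dimension

Let $\Omega=(\ell,r)$ and $B=\operatorname{diag}(b_i')$.

*Point values.* For interior $z$, put $S(z)=\{i:b_i(z)=0\}$. At the ends, put $S(\ell)=\{i:b_i(\ell)\le0\}$ and $S(r)=\{i:b_i(r)\ge0\}$. Let $\Theta(z)=[0,1]$ if $b_i(z)=0$ for all $i\in S(z)$, and $\Theta(z)=\{0\}$ otherwise. Define
$$
\omega(z)=\min_{\theta\in\Theta(z)}s\big((Q(z)-\theta B(z))_{S(z)}\big),
$$
with $\omega(z)=-\infty$ if $S(z)=\emptyset$.

*Cell values.* A *cell* is a connected component $G$ of
$$\{x\in[\ell,r]:\min_ib_i(x)<0<\max_ib_i(x)\}.$$
Write $G^\circ=G\cap(\ell,r)$ and $G_i=\{x\in G^\circ:b_i(x)\neq0\}$. A *supersolution at level $\gamma$* is an a.e. positive $u\in L^1_{\rm loc}(G^\circ)^m$ satisfying two conditions:

1. $b_iu_i'+(Qu)_i\le\gamma u_i$ in distributions on $G_i$, and $(Qu)_i\le\gamma u_i$ a.e. on $G^\circ\setminus G_i$.
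2. If $z\in G\cap\{\ell,r\}$, then $u$ has a finite essential limit $u(z)$, and $(Qu)_i(z)\le\gamma u_i(z)$ for $i\in S(z)$.

Let $\gamma_G$ be the infimum of the levels that admit a supersolution.

**Theorem A.** *For every $m\ge1$ and all $b_1,\dots,b_m\in C^1([\ell,r])$,*
$$
\lim_{d\to0}g(d)=g_*:=\max\Big\{\sup_{z\in[\ell,r]}\omega(z),\ \sup_G\gamma_G\Big\}.
$$

The zero sets may be arbitrary closed sets, and there may be infinitely many cells. By [Z], $C^1$ cannot be weakened to Lipschitz.

**Corollary.** *Suppose that no $b_i$ vanishes at $\ell$ or $r$. Suppose also that at each interior $z$ with $S(z)\ne\emptyset$, some $i\in S(z)$ has $b_i'(z)\neq0$. If $d_n\to0$, $b^n\to b$ in $C^1$ and $Q^n\to Q$ uniformly, then $g(d_n;b^n,Q^n)\to g_*(b,Q)$. In particular, $g_*$ is continuous at $(b,Q)$.*

For $b_1=2k(x-z)$ and $b_2=2h(x-z)$ with $kh<0$, this answers Liu's coalescence question affirmatively.

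### Every dimension

Let $m\ge2$. Let $\mathcal V$ be the open set of $(V_1,\dots,V_m)\in C^\infty(\overline\Omega)^m$ with $\partial_\nu V_i<0$ on $\partial\Omega$. Put $b_i=\nabla V_i$, with flow $\Phi^i_t$.

A *rest state* is a pair $p=(z,i)$ with $b_i(z)=0$. Its unstable and stable manifolds for $\Phi^i$ are $W^u(p)$ and $W^s(p)$. Write $\operatorname{ad}_bY=DY\,b-Db\,Y$. Consider the following conditions.

* **(G1)** Each $V_i$ is a Morse function.
* **(G2)** For $i\neq i'$ and $x\in\overline\Omega$, the vectors $\operatorname{ad}_{b_i}^l(b_{i'}-b_i)(x)$, $0\le l\le2N-1$, span $\mathbb R^N$.
* **(G3)** For all rest states $p,q$ and all words $i_1,\dots,i_j$ with $j\ge0$, the map $(x,\tau)\mapsto\Phi^{i_j}_{\tau_j}\circ\dots\circ\Phi^{i_1}_{\tau_1}(x)$ on $W^u(p)\times(0,\infty)^j$ is transverse to $W^s(q)$.

Let $u$ solve $\partial_tu_i=b_i\cdot\nabla u_i+(Qu)_i$, $u_i(0,\cdot)=1$, along characteristics. No boundary condition is needed. Set
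$$
\Gamma=\limsup_{t\to\infty}\frac1t\log\sum_i\int_\Omega u_i(t,x)\,dx .
$$

**Theorem B.** *Let $N\geq1$ and $m\geq2$.*

*(i) Conditions (G1)–(G3) hold on a residual subset of $\mathcal V$.*

*(ii) Under (G1)–(G3), $\lim_{d\to0}g(d)=\Gamma$ for every $Q$.*

Saddles are allowed, and the coupling need not be large. For $N\geq2$, I do not treat nongeneric or outward-pointing drifts. Nor do I study the logarithmic eigenfunction profile considered in [L].

**Ideas used.** The $L^p$ estimate in §2.4 comes from [L, Lemma 5.1]. Identity (2) is a Picone identity of Donsker–Varadhan type, and its use resembles IMS localization. Complex exponents are a standard device from KPP theory. Smoothing by switching under bracket conditions goes back to [BH, BLMZ], and splittings into a smoothing part and a remainder appear in [BT]. Sections 3 and 4 adapt the inclination lemma, the Bowen–Ruelle volume estimate and the Kupka–Smale argument.

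## 2. Proof of Theorem A

Take $d=d_n\to0$ with $g_n=g(d_n)\to g$. We must show that $g=g_*$, and we may pass to subsequences freely. Let $\varphi^n$ be the eigenfunction and $\psi^n>0$ the adjoint eigenfunction:
$$
d\psi_i''-(b_i\psi_i)'+(Q^T\psi)_i=g_n\psi_i,\qquad d\psi_i'=b_i\psi_i\ \text{ at }\ell,r .
$$
We omit the index $n$ in computations at fixed $n$. Arguments at $r$ follow from those at $\ell$ by reflection.

### 2.1. Points

**Lemma 1.** *$g\ge\omega(z)$ for every $z$.*

*Proof.* Let $S=S(z)\ne\emptyset$. We use the following comparison. Let $F=(F_i)_{i\in S}$ be $C^2$ on a compact subinterval, with some component positive somewhere. At each end of the subinterval, assume that $F\le0$, or that the end is $\ell$ or $r$ and $F'=0$ there. If
$$dF_i''+b_iF_i'+(Q_SF)_i>\gamma F_i\qquad(i\in S),$$
then $g(d)>\gamma$. This follows by evaluating at a point where $F_i/\varphi_i$ is maximal over $i$ and $x$.

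Assume first that $b_i(z)=0$ for all $i\in S$. Put $\beta_i=b_i'(z)$ and $\sigma(\theta)=s((Q(z)-\theta B(z))_S)$, with Perron vector $\rho(\theta)$. The function $\sigma$ is analytic and convex on $\mathbb R$. Let
$$(TF)_i=\beta_iyF_i'+(Q(z)_SF)_i.$$
If $TF>\gamma F$ on a compact interval, then $F((x-z)/\varepsilon)$ satisfies the strict inequality above for $\varepsilon=d^{1/4}$ and small $d$. Our test functions are either even or defined in $y>0$, so they also work when $z=\ell$. Four cases cover all possibilities.

(a) *All $\beta_i$ vanish.* Let $\gamma<\sigma(0)$ and $f(y)=(1-y^2)^2$. For large $R$, we have $R^{-2}f''+(\sigma(0)-\gamma)f>0$ on $[-1,1]$. Apply the comparison directly to $\rho(0)f((x-z)/(R\sqrt d))$. The drift term is $o(1)$.

(b) *$\sigma'(0)>0$.* Choose $p>0$ with $\sigma(-p)<\sigma(0)$, and let $\gamma$ lie strictly between these values. For $H=\rho(-p)(1+y^2)^{p/2}$,
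$$
((T-\gamma)H)_i=H_i\Big(\sigma(-p)-\gamma-\frac{p\beta_i}{1+y^2}\Big)\le C .
$$
For small $\eta$, the function $F=\rho(0)-\eta H$ therefore satisfies $TF>\gamma F$. It is positive at $0$ and negative for large $|y|$. Hence $g\ge\sigma(0)$.

(c) *$\sigma'(1)<0$.* Apply (b) to the adjoint equation. Its drifts are $-b_i$ and its matrix is $Q^T-B$, so $\sigma(\theta)$ becomes $\sigma(1-\theta)$. If $z=\ell$, then $\psi_i'(\ell)=0$ for $i\in S$. Hence $g\ge\sigma(1)$.

(d) *$\sigma'(\theta_*)=0$ for some $\theta_*\in[0,1]$, and some $\beta_i\ne0$.* Then $\sigma$ is nonconstant, and $\theta_*$ minimizes it on $\mathbb R$. Let $\gamma$ be slightly below $\sigma(\theta_*)$. By the open mapping theorem, $\sigma(\theta)=\gamma$ for some $\theta$ near $\theta_*$, necessarily with $\tau=\operatorname{Im}\theta\neq0$. The continued eigenvector $\rho(\theta)$ is close to $\rho(\theta_*)$. On $\{y>0:|\tau\log y|\le\pi\}$, take
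$$
F=\operatorname{Re}\big(y^{-\theta}\rho(\theta)\big)+\eta\,y^{-\theta_*}\rho(\theta_*).
$$
Then $TF>\gamma F$. For small $\eta>0$, $F$ is negative at both ends and positive at $y=1$. Hence $g\ge\sigma(\theta_*)$.

Finally, suppose that $z=\ell$ and some $b_i(\ell)<0$. For these $i$, redefine $\beta_i=-A$. For large $A$ we have $\sigma'(0)>0$. The function in (b) has $F_i'\le0$ for $y\ge0$, and $b_i(x)\le-A(x-\ell)$ near $\ell$ for the modified indices. So (b) gives $g\ge s(Q(\ell)_S)=\omega(\ell)$. ∎

### 2.2. Cells

**Lemma 2.** *Let $G$ be a cell, and let $y^n$ be a positive multiple of $\varphi^n$ or of $\psi^n$, normalized by $\int_{V_0}y^n_1=1$ on an interval $V_0\Subset G^\circ$.*

*(a) The sequence $y^n$ is bounded in $L^1_{\rm loc}(G^\circ)$. Locally in $G_i$, the functions $y_i^n$ are bounded above, bounded away from zero, and bounded in $BV$.*

*(b) Let $\varphi$ be the density of the absolutely continuous part of a vague limit of the normalized $\varphi^n$. Then $\varphi$ is a supersolution at level $g$. In particular, $g\ge\gamma_G$.*

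*(c) If $\ell\in G$, then $\varphi^n(x_n)\to\varphi(\ell)>0$ whenever $x_n\to\ell$, and $(Q\varphi)_i(\ell)=g\varphi_i(\ell)$ for $i\in S(\ell)$.*

*Proof.* (a) Suppose that $y>0$ and $dy''+by'\le Cy$ on an interval where $b\ge c>0$. Then $v=y'/y$ satisfies $dv'\le C-bv-dv^2$. If $v(x_0)\ge2C/c$, then $v$ blows up within distance $O(d|\log d|)$ to the left of $x_0$. Thus $v\le2C/c$ away from the left end. Symmetrically, if $b\le-c$, then $v\geq-2C/c$ away from the right end.

Consequently, locally in $G_i$, one of the functions $y_i^ne^{\pm Cx}$ is monotone. Near each point of $G^\circ$, both directions of monotonicity occur among the components.

Testing the $i$-th equation with a cutoff gives $\int_Vy_k^n\le C\int_{V'}y_i^n$ for all $k$ whenever $V\Subset V'$. The two monotone components propagate such bounds to the right and to the left. The inequality therefore holds for all intervals $V,V'\Subset G^\circ$ and all $i,k$. Together with monotonicity, this proves (a).

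(b) The limit measure $\varphi^*$ satisfies
$$(b_i\varphi_i^*)'=(b_i'+g)\varphi_i^*-(Q\varphi^*)_i.$$
On $G_i$, the measure $\varphi_i^*$ is absolutely continuous. Discarding the singular parts of the other components gives the required inequality there.

The function $b_i\varphi_i$ is in $BV_{\rm loc}$. Its a.e. derivative vanishes a.e. on $\{b_i=0\}$, and so does $b_i'$. Hence $(Q\varphi)_i=g\varphi_i$ a.e. on that set. At a.e. point some component is positive, so this equation forces $\varphi_i>0$ a.e. The boundary condition follows from (c).

(c) Take $\ell=0$. Let $S_+,S_0,S_-$ be the sets of indices with $b_i(0)$ positive, zero and negative. Since $S_-\ne\emptyset$, Lemma 1 gives
$$g\ge s(Q(0)_{S_0\cup S_-})>s(Q(0)_{S_0}),$$
where the last value is $-\infty$ if $S_0=\emptyset$.

The components in $S_-$ are bounded near $0$, by the one-sided estimate in (a). For the subsystem indexed by $S_0\cup S_+$, let $h$ equal the Perron vector of $Q(0)_{S_0}$ on $S_0$, and $\kappa(2-x/\delta)$ on $S_+$. Choose first $\kappa$ and then $\delta$ small. Then $h$ is a uniformly strict supersolution of that subsystem at level $g_n$ on $[0,\delta]$, and $h'(0)\le0$.

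By (a), there are $\delta_n\in[\delta/2,\delta]$ with $\varphi^n(\delta_n)$ bounded. Examining the maximum of $\varphi_i^n/h_i$ on $[0,\delta_n]$ shows that $\varphi^n$ is bounded there. Thus $d\varphi_i''+b_i\varphi_i'=O(1)$. Integrate from $0$ if $i\in S_+$, and from a point of $[\delta/4,\delta/2]$ where $\varphi_i'$ is bounded if $i\in S_-$. This shows that these components are uniformly Lipschitz near $0$.

Let $\overline\varphi$ and $\underline\varphi$ be the upper and lower half-relaxed limits. For $i\in S(0)$, evaluate the equation at a maximum of $\varphi_i^n-Kx^2$, using $\varphi_i'(0)=0$ and $b_i(x)\le Cx$. Let $n\to\infty$ along a subsequence realizing $\overline\varphi_i(0)$, and then let $K\to\infty$. Upper semicontinuity gives $Kx^2\to0$ at the limiting maximum points. We obtain
$$(Q\overline\varphi)_i(0)\ge g\overline\varphi_i(0).$$
Minima of $\varphi_i^n+Kx^2$ give the reverse inequality for $\underline\varphi$.

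The vector $e=\overline\varphi(0)-\underline\varphi(0)\ge0$ is supported in $S_0$ and satisfies $Q(0)_{S_0}e\ge ge$. Hence $e=0$, which proves the convergence and the equations.

For $i\in S_+$, the inequality $b_i\varphi_i'\le C\varphi_i$ gives $\varphi_i(0)>0$. The equations then force positivity for $i\in S(0)$. ∎

Lemmas 1 and 2 give $g\ge g_*$.

### 2.3. Currents

At fixed $n$, set
$$
\mu_i=\varphi_i\psi_i,\qquad J_{ik}=\psi_iQ_{ik}\varphi_k\ \ (i\ne k),\qquad j_i=b_i\mu_i+d(\varphi_i'\psi_i-\varphi_i\psi_i'),
$$
normalized by $\sum_i\int\mu_i=1$. The two eigenvalue equations give
$$
j_i'=\sum_{k\neq i}(J_{ki}-J_{ik}),\qquad j_i(\ell)=j_i(r)=0,\qquad \sum_ij_i\equiv0. \tag{1}
$$
Let $u_i=\varphi_ie^{w_i}$ and $\mathcal E(t)=e^t-1-t$. Using (1) and $j_i+d\mu_i'=\mu_i(b_i+2d\varphi_i'/\varphi_i)$, we find
$$
\sum_i\mu_i\Big(\frac{(L_du)_i}{u_i}-g_n\Big)
=\Big(\sum_i (d\mu_iw_i'+j_iw_i)\Big)'+\sum_id\mu_i(w_i')^2+\sum_{i\ne k}J_{ik}\,\mathcal E(w_k-w_i). \tag{2}
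$$
Integrate this with $u\equiv1$. Since $\mathcal E(-t)\ge t-1$, and $J_{ik}\le C\mu_i$ where $\varphi_k\le e^2\varphi_i$, we obtain
$$
\sum_i\int d\mu_i\Big(\frac{\varphi_i'}{\varphi_i}\Big)^2dx+\sum_{i\ne k}\int J_{ik}\Big(1+\log_+\frac{\varphi_k}{\varphi_i}\Big)dx\le C. \tag{3}
$$

The function $p=d\varphi_i'/\varphi_i$ satisfies $dp'+p^2+b_ip\le Cd$, so $p'<0$ wherever $|p|$ is large. Its boundary values are bounded, so $p$ is bounded. The same argument applies to $d\psi_i'/\psi_i$. Therefore
$$|j_i|\le C\mu_i. \tag{4}$$

By (1) and (3), along a subsequence $\mu_i^n\to\mu_i$ and $J_{ik}^n\to J_{ik}$ as measures on $[\ell,r]$, and $j_i^n\to j_i\in BV$ boundedly and a.e. The differential equation in (1) persists on $\mathbb R$, with $j_i$ extended by zero.

By (3), $j_i^n=b_i\mu_i^n-d(\mu_i^n)'+o(1)$ in $L^1$. Test this with nonnegative functions; the boundary term at $\ell$ is nonnegative. We get $b_i\mu_i\le j_i\,dx$ on $[\ell,r)$, with equality in the interior. Thus
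$$
j_i\,dx=b_i\mu_i\ \text{ on }(\ell,r),\qquad \mu_i(\{z\})=0\ \text{ for }z\in\{\ell,r\},\ i\notin S(z). \tag{5}
$$

### 2.4. If $j\equiv0$, then $g\le\omega_*:=\sup\omega$

By (5), $\mu_i$ is supported in the closed set $Z_i=\{x:i\in S(x)\}$. In particular, $\omega_*>-\infty$.

Fix $\varepsilon>0$, and let $U$ be the matrix with all entries $1$. Given $z$, let $\theta$ realize $\omega(z)$, with $\theta=0$ if $S(z)=\emptyset$. Let $\Pi$ be the coordinate projection onto the indices outside $S(z)$.

Choose a small relatively open interval $I_z\ni z$ on which $Q-\theta B\le Q(z)-\theta B(z)+\varepsilon U$ entrywise. Require that its closure avoid $Z_i$ for $i\notin S(z)$, and contain no domain endpoint other than possibly $z$.

Let $(\gamma,u)$ be the principal eigenpair of $L_d+\varepsilon U-A\Pi$ on $I_z$, with Dirichlet conditions at interior ends and the Neumann condition at a domain endpoint. Put $X_i=\|u_i\|_{L^{1/\theta}}$. Then
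$$
\gamma X\le\big(Q(z)-\theta B(z)+2\varepsilon U-A\Pi\big)X .
$$
For $\theta=0$, this is the maximum principle. For $\theta>0$, multiply by $u_i^{1/\theta-1}$, integrate, and use Hölder's inequality. The boundary term at $\ell$ has the right sign, because $\theta>0$ is allowed there only if all $b_i(\ell)\ge0$.

As $A\to\infty$, the Perron root of this matrix tends to that of its $S(z)$-block, or to $-\infty$ if $S(z)=\emptyset$. So we can fix $A$ with $\gamma\le\omega_*+\kappa(\varepsilon)$, where $\kappa(\varepsilon)\to0$ as $\varepsilon\to0$, uniformly in $z$ and $d$.

Multiply (2) by $\chi^2$, where $\chi$ is a smooth cutoff supported in $I_z$, and integrate. The right side is at least
$$-Cd-2\int|\chi\chi'|\,\Big|\sum_ij_iw_i\Big|.$$
Put $\hat u=\sum_ku_k$ and $\hat\varphi=\sum_k\varphi_k$. Because the total current vanishes,
$$
\sum_ij_iw_i=\sum_ij_i\Big(\log\frac{\hat\varphi}{\varphi_i}-\log\frac{\hat u}{u_i}\Big).
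$$
For $t\ge1$ we have $(\log t)^2\le t$. By (4), it follows that
$$
2|\chi\chi'||j_i|\log t\le\varepsilon\chi^2\mu_it+C\varepsilon^{-1}(\chi')^2|j_i| .
$$
Since $j^n\to0$ in $L^1$, we conclude that
$$
\sum_i\int\chi^2\mu_i^n\Big(\frac{(L_du)_i+\varepsilon\hat u}{u_i}-g_n\Big)\ge-\varepsilon\sum_i\int\chi^2\psi_i^n\hat\varphi^n-o(1).
$$
The left side is at most $(\omega_*+\kappa(\varepsilon)-g_n)\sum_i\int\chi^2\mu_i^n+o(1)$, because $\mu_i^n(I_z)\to0$ for $i\notin S(z)$.

Sum over a finite partition of unity $\sum\chi^2=1$ and use (3). This gives $g\le\omega_*+\kappa(\varepsilon)+C\varepsilon$. Let $\varepsilon\to0$.

### 2.5. If $j\not\equiv0$, then $g\le\gamma_G$ for some cell $G$

By (5) and $\sum_ij_i=0$, the current $j$ is nonzero on a set of positive measure in some cell $G$. Let $\alpha<\beta$ be its endpoints. Normalize $\varphi^n$ as in Lemma 2.

Then $\psi^n$ is $c_n$ times its normalized version. The constants $c_n$ are bounded because $\sum_i\int\mu_i^n=1$. They are bounded away from zero because $j\not\equiv0$ on $G$.

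Let $\psi$ be the density of the absolutely continuous part of a vague limit of $\psi^n$. The $BV$ bounds give $j_i=b_i\varphi_i\psi_i$ a.e. on $G$. As in Lemma 2(b),
$$
(b_i\psi_i)'\ge(Q^T\psi)_i-g\psi_i\ \text{ on }G_i,\qquad (Q^T\psi)_i=g\psi_i\ \text{ a.e. on }G^\circ\setminus G_i. \tag{6}
$$

By (3) and Lemma 2(a), $\varphi_k^n\log_+\varphi_k^n$ is bounded in $L^1_{\rm loc}(G^\circ)$. Thus $\varphi^n\rightharpoonup\varphi$ in $L^1_{\rm loc}$, and $\varphi$ solves the transport system at level $g$ with equality. Also, (3) gives $\psi_i\varphi_k\in L^1(G_i)$ for $k\ne i$.

Suppose that $u$ is a supersolution on $G$ at a level $\gamma<g$. Scale $u$ so that $v=(\varphi-u)_+$ has $v_i>0$ on a set of positive measure in some $G_i$. Put $e_i=(g-\gamma)u_i\mathbf 1_{\{v_i>0\}}$. The chain rule in $BV$ and cooperativity give
$$
b_iv_i'+(Qv)_i-gv_i\ge e_i\quad\text{on }G_i.
$$
The same inequality, without the derivative, holds a.e. on $G^\circ\setminus G_i$.

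Set
$$
W_i=b_i\psi_iv_i,\qquad h_i=v_i(Q^T\psi)_i-\psi_i(Qv)_i+\psi_ie_i .
$$
By (6) and the product rule in $BV$, we have $W_i'\ge h_i$ on $G_i$. Moreover, $h_i\le0$ a.e. off $G_i$, and $\sum_ih_i=\sum_i\psi_ie_i$. On $G_i$, the function $h_i$ is bounded below by an integrable function.

If $b_i(z)=0$, then (5) gives $\int|j_i(x)|\,|x-z|^{-1}dx<\infty$. Hence the one-sided limits of $j_i$ at $z$ vanish. So do those of $W_i$, since $|W_i|\le|j_i|$. We may therefore sum $W_i'\geq h_i$ over the components of $G_i$, and then over $i$. For $W=\sum_iW_i$, this gives
$$
W(y)-W(x)\ge\int_x^y\sum_i\psi_ie_i\qquad\text{for a.e. }x<y\text{ in }G. \tag{7}
$$

We claim that $W(\alpha+)\ge0$.

If $\alpha\notin G$, the nonzero numbers $b_i(\alpha)$ all have one sign. So do the nonzero limits $j_i(\alpha+)$. Their sum is zero, so they all vanish, and $W(\alpha+)=0$.

If $\alpha=\ell\in G$, put $a_i=\mu_i(\{\ell\})/\varphi_i(\ell)$. Lemma 2(c) gives $J_{ik}(\{\ell\})=a_iQ_{ik}(\ell)\varphi_k(\ell)$. By (1), $j_i(\ell+)=\sum_{k\neq i}(J_{ki}-J_{ik})(\{\ell\})$. Using (5) and Lemma 2(c), we obtain
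$$
W(\ell+)=\sum_i\frac{v_i(\ell)}{\varphi_i(\ell)}\,j_i(\ell+)=\sum_{i\in S(\ell)}a_i\big((Qv)_i-gv_i\big)(\ell)\ge0.
$$
The last inequality follows from the boundary condition for $u$.

Symmetrically, $W(\beta-)\le0$. This contradicts (7), since $\int_G\sum_i\psi_ie_i>0$. Hence $g\le\gamma_G$, and Theorem A is proved. ∎

### 2.6. Proof of the Corollary

Repeat the proof with coefficients $(b^n,Q^n)$ at step $n$, defining $S$, $\omega$ and the cells from $(b,Q)$.

In Lemma 1, case (a) does not occur. In the other cases, choose the scale $\varepsilon_n\to0$ so that $\sqrt{d_n}+\|b^n-b\|_\infty=o(\varepsilon_n)$. The sign conditions used at $\ell$ and $r$ are strict, so they persist. All remaining steps use only uniform bounds and the convergence of the coefficients in $C^1\times C^0$.

For the continuity statement, use Theorem A to choose $d_n\to0$ with $|g(d_n;b^n,Q^n)-g_*(b^n,Q^n)|\to0$. ∎

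## 3. Proof of Theorem B(ii)

Extend the $V_i$ smoothly and $Q$ continuously to $\mathbb R^N$, with compact support. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing on $\Omega\times\{1,\dots,m\}$.

For $d\ge0$, let $P_t$ be the semigroup of $L_d$ killed on $\partial\Omega$. It has the expansion $P_t=\sum_nP_t^{(n)}$, where
$$
(P^{(n)}_tf)_{i_0}(x)=\sum_{i_1,\dots,i_n}\ \int\limits_{0<t_1<\dots<t_n<t}\mathbb E\Big[e^{\int_0^tQ_{I_sI_s}(X_s)ds}\prod_{l=1}^nQ_{i_{l-1}i_l}(X_{t_l})\,f_{i_n}(X_t);\ X_{[0,t]}\subset\Omega\Big]dt_1\cdots dt_n .
$$
Consecutive indices are distinct, the *mode* $I_s$ switches to $i_l$ at time $t_l$, and
$$X_t=x+\int_0^tb_{I_s}(X_s)\,ds+\sqrt{2d}\,W_t$$
with $W$ a Brownian motion. The pieces of path between switches are called *legs*. For fixed noise and switching times, $x\mapsto X_t$ is a diffeomorphism with Jacobian between $e^{-Ct}$ and $e^{Ct}$. For fixed switching times, Nash's inequality bounds the density of $X_t$ by $Ce^{Ct}(dt)^{-N/2}$.

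Put $Z_d(t)=\langle1,P_t1\rangle$ and $\Gamma_d=\limsup_{t\to\infty} t^{-1}\log Z_d(t)$. Then $\Gamma_0=\Gamma$. The Neumann semigroup has the same expansion with reflected paths, so $\Gamma_d\le g(d)$ for $d>0$.

For a rest state $p=(z,i)$, let $\kappa_1,\dots,\kappa_N$ be the eigenvalues of $D^2V_i(z)$. Set
$$
g_p=Q_{ii}(z)-\sum_l(\kappa_l)_+,\qquad g_{\rm loc}=\max_pg_p .
$$

### 3.1. Many switches smooth the kernel

Throughout this section, $k=24N(N+1)$.

**Lemma 3.** *Fix $T$ and a word $i_1,\dots,i_k$ with consecutive letters distinct. Run these legs from $x\in\overline\Omega$, without killing, for times $\tau\in[0,T]^k$, and let $X$ be the endpoint. Under Lebesgue measure in $\tau$ times Wiener measure, $(X,\sum_j\tau_j)$ has a density bounded by $C_T$, uniformly in $x$ and in small $d\ge0$.*

*Proof.* Put $\tau_j=\sigma_j^2$. Realize leg $j$ as the time-one map of
$$Y(t)=y+\sigma_j^2\int_0^tb_{i_j}(Y(s))\,ds+\sigma_jw_j(t),$$
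where the $w_j=\sqrt{2d}\,W_j$ are independent. For fixed $w$, the map $F(\sigma)=(X,\sum_j\sigma_j^2)$ is smooth in $(x,\sigma)$. As $\|w\|_\infty\to0$, it converges with all derivatives to the map for $w=0$.

*Small noise.* Let $X^{(j)}$ be the position after $j$ legs, and let $D_j=D_xX^{(j)}$. Then $\partial_{\sigma_j}F=(D_kv_j,2\sigma_j)$, where $v_j=D_j^{-1}\partial_{\sigma_j}X^{(j)}$ depends only on $\sigma_1,\dots,\sigma_j$.

For a unit vector $(\xi,h)\in\mathbb R^{N+1}$, put $a_j=\xi\cdot v_j+2h\sigma_j$. When $w=0$,
$$
\sigma_{j-1}a_j-\sigma_ja_{j-1}=2\sigma_{j-1}\sigma_j\ \xi\cdot D_{j-1}^{-1}(b_{i_j}-b_{i_{j-1}})(X^{(j-1)}).
$$
Differentiating the last factor in $\tau_{j-1}$ produces the brackets in (G2). So for $\xi\ne0$, the left side vanishes to order at most $4N$ at every point, as a function of $(\sigma_{j-1},\sigma_j)$. By compactness, this holds uniformly for $|\xi|\ge c$ and $\|w\|_\infty\le\varepsilon$. If $|\xi|<c$, with $c$ small, then $|\partial_{\sigma_j}a_j|\ge1$.

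The standard sublevel estimate for functions of finite type now gives, for fixed earlier variables,
$$|\{(\sigma_{j-1},\sigma_j):|a_{j-1}|,|a_j|\le\delta\}|\le C\delta^{1/(4N)}.$$
Integrate successively over the $k/2$ disjoint pairs, starting with the last. Then take a union over a $\delta$-net of the sphere $S^N$. If $\Delta(\sigma)$ is the least of the $N+1$ singular values of $DF(\sigma)$, we obtain
$$
|\{\Delta\le\delta\}|\le C\delta^{k/(8N)-N}=C\delta^{2N+3}. \tag{8}
$$

Cover $\{\delta/2<\Delta\le\delta\}$ by grid cubes of side $c'\delta$, with $c'$ small. These cubes lie in $\{\Delta\le2\delta\}$. Slice each cube parallel to the row space of $DF$ at its centre. On each slice, $|F(\sigma)-F(\sigma')|\ge\delta|\sigma-\sigma'|/4$. The cube therefore contributes at most $C\delta^{-2N-2}$ times its volume to the density. By (8), the sum over dyadic $\delta$ is bounded.

*Large noise.* The event $\|w_j\|_\infty>\varepsilon$ has probability at most $Ce^{-c/d}$. Apply the Nash bound to the longest leg other than $j$, and the Jacobian bound to the later legs. Replace the variable $\tau_j$ by the total time. The contribution to the density is at most
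$$Ce^{-c/d}d^{-N/2}\int_{[0,T]^{k-1}}\big(\max_{l\neq j}\tau_l\big)^{-N/2}d\tau,$$
which is bounded. ∎

### 3.2. Paths with few switches

**Lemma 4.** *For $\gamma>g_{\rm loc}$ there is $C$ such that*
$$\langle1,P_t^{(n)}1\rangle\le C^{n+1}e^{\gamma t}$$
*for all $n$, all $t$ and all small $d\ge0$.*

*Proof.* Fix a small $\eta>0$. Until Step 5, let $t$ be an integer, and divide $[0,t]$ into unit *windows*. Retain only paths whose noise increments within each window are at most $\varepsilon$. The constant $\varepsilon$ will be decreased finitely many times.

**Step 1: quiet windows.** Near a rest state $p=(z,i)$, choose smooth coordinates $(u,s)$ in which $W^u_{\rm loc}=\{s=0\}$ and $W^s_{\rm loc}=\{u=0\}$. Arrange that $D\Phi^i_1(z)=\operatorname{diag}(A_u,A_s)$ with $\|A_u^{-1}\|,\|A_s\|<1$. Let $U_p=\{|u|,|s|\le\varrho\}$, with $\varrho$ small.

A window is *quiet at $p$* if it has mode $i$, contains no switch, and the path is in $U_p$ at both its ends. Other windows are *active*.

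A *standard measure* at $p$ is Lebesgue measure in $u$, lifted to a $1$-Lipschitz graph $s=h(u)$ in $U_p$ over a Borel set. If there is no $u$-variable, it is a unit point mass. For $f\ge0$, let $\|f\|_{(p)}$ be the supremum of the integrals of $f_i$ against standard measures. Then
$$
\int_{U_p}f_i\le C\|f\|_{(p)},\qquad \|f\|_{(p)}\le C\sup f. \tag{9}
$$

The noisy time-one maps are $C\varepsilon$-close to $\Phi_1^i$ in $C^1$. For small $\varrho$ and $\varepsilon$, they preserve the condition $|\Delta s|\le|\Delta u|$ on differences of points. On $1$-Lipschitz graphs, their $u$-Jacobian is as close as we wish to $\det A_u=e^{\sum(\kappa_l)_+}$. Hence the operator $\mathcal T$ of a quiet window satisfies
$$\|\mathcal Tf\|_{(p)}\le e^{g_p+\eta}\|f\|_{(p)}. \tag{10}$$

We also need the following form of the inclination lemma.

**(I)** *Given $\Lambda\ge1$ and $\delta>0$, the following holds for large $L$ and small $\varepsilon$. If two paths with the same noise are quiet at $p$ for $L$ windows, and $|\Delta s_0|\le\Lambda|\Delta u_0|$, then*
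$$|u_0|\le\delta,\qquad|s_L|\le\delta,\qquad|\Delta s_L|\le\delta|\Delta u_L|,\qquad|\Delta u_L|\ge|\Delta u_0|.$$

To prove (I), note that the coordinate planes are invariant without noise. This gives a fixed $\vartheta<1$ with $|u_j|\le C(\vartheta^{L-j}+\varepsilon)$, $|s_j|\le C(\vartheta^j+\varepsilon)$, and
$$
|\Delta u_{j+1}|\ge\vartheta^{-1}|\Delta u_j|-\alpha_j|\Delta s_j|,\qquad|\Delta s_{j+1}|\le\vartheta|\Delta s_j|+\beta_j|\Delta u_j|.
$$
Here $\alpha_j\le C(\vartheta^{L-j}+\varepsilon)$ and $\beta_j\le C(\vartheta^j+\varepsilon)$. Both are at most $(1-\vartheta)/2$, because $\varrho$ is small.

Let $\lambda_j=|\Delta s_j|/|\Delta u_j|$. As long as $\alpha_j\lambda_j\le\vartheta^{-1}-1$, the quantity $|\Delta u_j|$ does not decrease and $\lambda_{j+1}\le\vartheta\lambda_j+\beta_j$. In the first half of the time, $\alpha_j\Lambda$ is small, so $\lambda_j$ falls below $1$. It then stays below $1$. In the second half, $\beta_j$ is small, so $\lambda_L\le\delta$. This proves (I).

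**Step 2: passage between rest states.** Consider $a$ consecutive windows containing $j\le k$ switches, with a prescribed word. We claim that there is $L(a)$ with the following property. Precede these windows by $L(a)$ quiet windows at $p$, and follow them by $L(a)$ quiet windows at $q$. For small $\varepsilon$, the resulting operator satisfies
$$\|\mathcal Tf\|_{(p)}\le C_a\|f\|_{(q)}. \tag{11}$$

Let $y=(u,t_1,\dots,t_j)$, where $|u|\le\varrho$ and $0\le t_1\le\dots\le t_j\le a$. Let $F_0(y)$ be the noiseless position at time $a$, starting from $(u,0)$ and switching at the times $t_l$. Write $(u',s')$ for the coordinates at $q$. Let $Y_0$ be the compact set where $F_0\in U_q\cap\{u'=0\}$.

The map $u'\circ F_0$ is a submersion at every point of $Y_0$. Otherwise there would be a nonzero solution of the adjoint equation $\dot\xi=-Db_I^T\xi$, conormal to $W^u(p)$ initially and to $W^s(q)$ finally, with $\xi\cdot(b_{i_l}-b_{i_{l-1}})=0$ at each switch. The quantity $\xi\cdot b_I$ is constant on each leg and vanishes initially, so it vanishes throughout. After deleting legs of length zero, this contradicts (G3).

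Now start from a graph $s=h(u)$ with $|h|\le\delta$ and $\operatorname{Lip}h\le\delta$. Let $F(y)$ be the corresponding endpoint, for fixed small noise. Then $F-F_0$ is small in the supremum and Lipschitz norms when $\delta$ and $\varepsilon$ are small.

We can therefore cover $Y_0$ by finitely many balls $Y_\alpha$, with subspaces $E_\alpha$ of dimension $\dim u'$, such that the images under $F$ satisfy
$$|\Delta u'|\ge c|y-\tilde y|,\qquad|\Delta s'|\le C|y-\tilde y|\qquad(y,\tilde y\in Y_\alpha,\ y-\tilde y\in E_\alpha).$$
The balls and constants are independent of the small $\delta$ and $\varepsilon$. By compactness, the balls also contain every $y$ with $F(y)\in U_q\cap\{|u'|\le\delta\}$.

Choose $L(a)$ from (I), for this $\delta$ and $\Lambda=\max(1,C/c)$. The first $L(a)$ windows send a standard measure to at most a constant times a standard measure on a graph of the above kind. By (I), only parameters in $\bigcup_\alpha Y_\alpha$ survive the last $L(a)$ windows.

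Slice each $Y_\alpha$ parallel to $E_\alpha$. Each slice is sent by $F$ to a $\Lambda$-Lipschitz graph, with bounded density in $u'$. By (I), the last $L(a)$ windows send this to at most a constant times a standard measure. Integrating over slices and noise proves (11). We may take $L(a)$ nondecreasing.

**Step 3: counting active windows.** In an active window without a switch, in mode $i$, the path starts a fixed distance from the zeros of $b_i$. So $V_i$ increases by at least some $2c>0$.

Let $\chi:\mathbb R\to\mathbb R$ have slope $0$ on small intervals around the critical values of $V_i$, of total length less than $c$, and slope $1$ elsewhere. For small $\varepsilon$, $\chi(V_i)$ does not decrease across any switch-free window in mode $i$. It increases by at least $c$ across an active one.

Hence a run of windows with $n$ switches contains at most $C(n+1)$ active windows.

A *pattern* records the word, the number of switches in each window, the active windows, and the rest state of each quiet window. Since $\sum_{j\le J}\binom tj\le\eta^{-J}e^{\eta t}$, there are at most $C^{n+1}e^{\eta t}$ patterns with $n$ switches.

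**Step 4: estimating one pattern.** Initially, let each active window be a *block*, and add empty blocks at times $0$ and $t$. Consecutive blocks are separated by a *gap*, which is a possibly empty run of windows quiet at one rest state. Call a block *rich* if it contains more than $k$ switches or one of the two added blocks. Otherwise call it *poor*.

Whenever a poor block of length $a$ adjoins a gap shorter than $2L(a)$, merge it with that gap and with the block on the other side. Continue until no such gap remains.

A poor block is built from at most $C(k+1)$ active windows. By induction on that number, its length is at most a constant $a_*$. Three facts follow.

* The total length of all blocks is at most $C(n+1)$.
* Each poor block can be assigned $L(a)$ quiet windows on both sides, without overlap, so (11) applies to it.
* Each rich block, except the first and last, contains $k+1$ consecutive switches within a time $T_1=2a_*+2L(a_*)$.

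Consider a rich block of the last kind, with length $a$ and $n'$ switches. Apply Lemma 3 to the $k$ legs between those switches. Apply the Jacobian bound afterwards, and integrate over the remaining switching times. This gives
$$\sup\mathcal Tf\le C^{a+n'+1}\|f\|_{L^1}.$$
The first block is bounded on $L^1$, and the last in the supremum norm, by constants of the same form.

Compose these bounds with (9), (10) and (11). The pattern contributes at most $C^{n+1}e^{(g_{\rm loc}+\eta)t}$. By Step 3, all retained paths together contribute at most $C^{n+1}e^{\gamma_1t}$, where $\gamma_1=g_{\rm loc}+2\eta$.

**Step 5: removing the noise restriction.** For $d=0$ there is nothing to remove. For $d>0$ and integer $t\le t_d:=\lceil d^{-1/2}\rceil$, the discarded paths contribute at most $Ce^{Ct-c/d}\le e^{\gamma_1t}$.

Consider the semigroup $\widetilde P_t=\sum_n\kappa^nP_t^{(n)}$, with a fixed small $\kappa>0$. It satisfies $\langle1,\widetilde P_t1\rangle\le Ce^{\gamma_1t}$ for $t\le t_d$. The Nash bound gives
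$$\sup\widetilde P_{t_d+1}1\le Cd^{-N/2}e^{\gamma_1t_d}\le e^{(\gamma_1+\eta)(t_d+1)}$$
for small $d$. By the semigroup property, $\langle1,\widetilde P_t1\rangle\le Ce^{(\gamma_1+\eta)t}$ for all real $t\geq0$. This also holds for $d=0$, and it proves the lemma. ∎

### 3.3. A compact renewal operator

Fix $\gamma>\gamma'>g_{\rm loc}$. Let $Q^\circ$ be the off-diagonal part of $Q$, and put
$$R=\int_0^\infty e^{-\gamma t}P_t^{(0)}dt,\qquad K=RQ^\circ .$$
Then $\int_0^\infty e^{-\gamma t}P_t^{(n)}dt=K^nR$, and $K1$ is comparable to $R1$. By Lemma 4, $\langle1,K^n1\rangle\le C^n$ for $n\geq1$, even with $\gamma'$ in place of $\gamma$.

Let $S$ be the part of $K^k$ in which every leg has length at most $T$, and write $K^{2k}=S^2+E$. Every term of $E$ has a leg longer than $T$. Comparing with $\gamma'$, we can fix $T$ so large that
$$
\langle1,E^nK^l1\rangle\le C2^{-n}\qquad(n\ge0,\ 0\le l<2k),
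$$
uniformly in small $d\geq0$. Put
$$H=\sum_{n\ge0}E^n,\qquad A_d=SHS.$$
By Lemma 3, $S$ has a uniformly bounded kernel. Since $\langle1,H1\rangle\le C$, so does $A_d$.

**Lemma 5.** *As $d\to0$, $A_d\to A_0$ in Hilbert–Schmidt norm.*

*Proof.* Use the representation in Lemma 3, with $x\in\Omega$ and the Brownian paths fixed. As $d\to0$, the endpoint maps converge in $C^1$. The weights converge uniformly, and the killing disappears because the drifts point inward.

By (8), the limit map is a submersion a.e. A local change of variables then shows that the image measures converge in total variation. By dominated convergence, the kernels of $S_d$ converge in $L^1$. Being bounded, they converge in $L^2$.

Split $H=H'+H''$, where $H'$ keeps the terms with $n\le n_0$ and all legs of length at most $T'$. By Lemma 4, $\langle1,H''1\rangle$ is uniformly small if first $n_0$ and then $T'$ are large. So the kernel of $SH''S$ is uniformly small.

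The operators $H_d'$ are uniformly bounded on $L^2$. They converge strongly to $H_0'$, by dominated convergence on continuous functions. Hence $S_dH_d'S_d\to S_0H_0'S_0$ in Hilbert–Schmidt norm. ∎

Since $A_0$ is compact, the spectral radii converge: $\operatorname{spr}A_d\to\operatorname{spr}A_0$. We relate them to growth rates through the identity of positive kernels
$$
\sum_{n\ge0}K^{2kn}=H+\sum_{j\ge0}HSA_d^jSH. \tag{12}
$$

**(α)** *If $\operatorname{spr}A_0<1$, then $\int_0^\infty e^{-\gamma t}Z_d(t)\,dt\le C$ uniformly in small $d\ge0$.*

Indeed, Lemma 5 gives $\sum_j\|A_d^j\|\le C$. Since the kernel of $S$ is bounded,
$$\langle1,HSA_d^jSHK^l1\rangle\le C\|A_d^j\|\qquad(0\le l<2k).$$
Now sum using (12).

**(β)** *For $\eta>0$ there is $c>0$, independent of small $d\ge0$, such that $\Gamma_d\le\gamma-\eta$ implies $\operatorname{spr}A_d\le1-c$.*

Let $\zeta=2^a$ with $0<a<1$. Hölder's inequality gives
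$$\sum_n\zeta^n\langle1,P_t^{(n)}1\rangle\le Z_d(t)^{1-a}(Ce^{Ct})^a.$$
For small $a$, independent of $d$, it follows that $\sum_n\zeta^n\langle1,K^n1\rangle<\infty$.

Put $c_j=\langle1,HSA_d^jSH1\rangle$. Every term of $c_j$ has at least $2kj$ legs, so (12) gives $\sum_j\zeta^{2kj}c_j<\infty$. The kernel of $A_d^{j+2}=S(HSA_d^jSH)S$ is at most $Cc_j$. Hence $\operatorname{spr}A_d\le\zeta^{-2k}$.

### 3.4. Conclusion

**Local bounds.** We first show that $\Gamma\ge g_{\rm loc}$ and $\liminf_{d\to0} g(d)\ge g_{\rm loc}$.

For the first inequality, apply the graph transform in $U_p$ without noise. The part of a disc $\{s=s_0\}$ that stays in $U_p$ for $n$ steps maps onto a full $1$-Lipschitz graph over $\{|u|\le\varrho\}$. The Jacobian estimate of Step 1 gives $Z_0(n)\ge ce^{(g_p-\eta)n}$, for any $\eta>0$.

For the second, $\varphi_i$ is a positive supersolution of $d\Delta+b_i\cdot\nabla+Q_{ii}$ at level $g(d)$. Hence, for $f\in C_c^\infty(\Omega)$,
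$$
g(d)\int f^2\ge\int\Big[-d|\nabla f|^2+\Big(Q_{ii}-\frac{|\nabla V_i|^2}{4d}-\frac{\Delta V_i}2\Big)f^2\Big].
$$
Take $f$ to be a cutoff times $\exp(-\sum_l|\kappa_l|x_l^2/(4d))$, in eigencoordinates at $z$. This gives $\liminf g(d)\ge g_p$.

**Lower bound.** Let $\gamma>\liminf g(d)$, so that $\gamma>g_{\rm loc}$. For some $\eta>0$, we have $\Gamma_d\le g(d)\le\gamma-\eta$ along a sequence $d\to0$. By (β) and Lemma 5, $\operatorname{spr}A_0<1$. Since $Z_0(t)\le CZ_0(t-s)$ for $0\le s\le1$, (α) gives $\Gamma\le\gamma$. Thus $\Gamma\le\liminf g(d)$.

**Upper bound.** Let $\gamma>\Gamma$, so that again $\gamma>g_{\rm loc}$. Apply (β) at $d=0$, and then (α). For each small $d$, there is $t\in[t_d,t_d+1]$ with $Z_d(t)\le Ce^{\gamma t}$.

Normalize $\max\varphi=1$. Let $\rho=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Omega_\delta=\{\rho>\delta\}$. Choose $\delta$ so that $\rho$ is smooth and $b_i\cdot\nabla\rho\ge c>0$ on $\{\rho\le3\delta\}$.

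For large $A$ and small $d$, the function $e^{-A\rho}(1,\dots,1)$ is a strict supersolution at level $g(d)$ in this collar, with positive normal derivative. Hence $\max_{\overline{\Omega_{2\delta}}}\varphi\ge c$. The $W^{2,p}$ estimate and interpolation give $\|\nabla\varphi\|_\infty\le Cd^{-2}$. Therefore $\sum_i\int_{\Omega_\delta}\varphi_i\ge cd^{2N}$.

A path that starts in $\Omega_\delta$ and has small noise increments in every window never reaches $\partial\Omega$. Comparing the reflected and killed expansions gives
$$
cd^{2N}e^{g(d)t}\le Z_d(t)+Ce^{Ct-c/d}\le Ce^{\gamma t}.
$$
Since $t\sim d^{-1/2}$, we obtain $\limsup g(d)\le\gamma$. This proves Theorem B(ii). ∎

## 4. Proof of Theorem B(i)

**Conditions (G1) and (G2).** Both are open, and (G1) is dense. It suffices to prove density of (G2) for one ordered pair $(i,i')$. First make $V_i$ Morse, with simple Hessian eigenvalues at its critical points. Then add to $V_{i'}$ a polynomial of degree at most $2N$.

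Where $b_i(x)\neq0$, the $l$-th vector in (G2) is $D^{l+1}V_{i'}(x)[b_i,\dots,b_i,\cdot\,]$ plus terms involving only lower derivatives of $V_{i'}$. So the affine map from polynomials to $N\times2N$ matrices is onto. The matrices of rank less than $N$ form finitely many manifolds of codimension at least $N+1$. By parametric transversality, almost every polynomial avoids them at all such $x$.

At a zero $z$ of $b_i$, the vectors are $(-D^2V_i(z))^l\nabla V_{i'}(z)$. They span for almost every polynomial, because the eigenvalues are simple. This proves density. Note also that (G2) excludes common zeros.

**Condition (G3).** By separability, it suffices to work near a tuple satisfying (G1) and (G2). There the finite set $\mathcal Z$ of all zeros, and the local invariant manifolds, depend smoothly on $V$.

Write $\Phi_\tau$ for the composition of flows along a word. Consider the countably many equations

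* **(E1)** $\Phi_\tau(x)\in W^s_{\rm loc}(q)$, with unknowns $x\in W^u_{\rm loc}(p)$ and $\tau\in(0,\infty)^j$;
* **(E2)** $\Phi_\tau(z)=z'$, where $z,z'\in\mathcal Z$, with unknown $\tau\in(0,\infty)^j$.

In coordinates, each reads $\Psi(V,y)=0$. Call a solution *unfolded* if $D_{(V,y)}\Psi$ is onto, and *regular* if $D_y\Psi$ is onto.

For a residual set of $V$, every unfolded solution is regular. To see this, cover the unfolded solutions by countably many product neighbourhoods, compact in $y$, on which a fixed finite-dimensional space of perturbations makes the differential onto. In each neighbourhood, the set of $V$ admitting a nonregular solution is closed. It has empty interior by Sard's theorem.

Associate to each solution its trajectory $(x(t),I(t))$. For (E1), include the two half-orbits converging to $p$ and $q$. Call $x(t_0)\notin\mathcal Z$ a *simple point* if $t_0$ is interior to a leg and the closed legs of mode $I(t_0)$ visit that point only once.

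*A solution with a simple point is unfolded.* Suppose that a nonzero covector annihilates $D_{(V,y)}\Psi$. It gives a nonzero adjoint solution $\xi$ with $\xi\cdot\dot x=0$ on every leg. Perturb $V_{I(t_0)}$ by a function $v$ supported in a small ball around $x(t_0)$. In that mode, the trajectory meets the ball only in one short arc.

Since $\xi\perp\dot x$, we can choose $v$ to vanish on the arc and to satisfy $\nabla v(x(t))=\chi(t)\xi(t)$ there, for a bump function $\chi\ge0$. By variation of constants, the covector applied to this variation of $\Psi$ equals $\int\chi|\xi|^2dt>0$. This is a contradiction.

Now let $V$ belong to the residual set, and suppose that (G3) fails for $p=(z,i)$ and $q=(z',i')$. Adding legs of modes $i$ and $i'$ at the ends gives a nonregular solution of (E1). It carries a nonzero adjoint solution with $\xi\cdot\dot x=0$.

Suppose that the initial half-orbit is nonconstant. Then its points close to $z$ are simple. Indeed, nonconstant finite legs of mode $i$ stay away from $z$. A final half-orbit of mode $i$ approaching $z$ lies in $\{V_i\le V_i(z)\}$, whereas the initial one lies in $\{V_i>V_i(z)\}$. So the solution is unfolded, hence regular, which is a contradiction. The same argument applies if the final half-orbit is nonconstant.

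Thus both half-orbits are constant. The whole trajectory is not constant: otherwise $p=q$ and all modes equal $i$, and $W^u(p)$ is transverse to $W^s(p)$ at $z$. Hence the trajectory contains an arc from some $z_0\in\mathcal Z$ to $\mathcal Z$ that avoids $\mathcal Z$ in between. Because $\xi\cdot\dot x=0$, this arc is a nonregular solution of (E2).

Its points just after the start are simple. The arc can approach $z_0$ again only at its end. If it does so in the starting mode $i_0$, then $V_{i_0}\le V_{i_0}(z_0)$ there, whereas $V_{i_0}>V_{i_0}(z_0)$ just after the start. So this solution is unfolded, hence regular. This final contradiction proves (G3). ∎
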